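\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Strictly Positive Riesz Functionals and Representing Measures:\\
A Proof by Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fialkow and Nie proved that a truncated moment sequence has a representing
measure on a determining set $K$ whenever its Riesz functional is strictly
$K$-positive. We give a short proof that uses only compactness and the
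vanishing of a derivative at a maximum. It needs no convexity theory, applies
to every closed set $K$, and produces a finitely atomic measure whose weights
are the positive values of one polynomial. We also give short proofs of the
two principal applications: the positive definite bivariate quartic moment
problem, without Hilbert's theorem, and the quadratic moment problem with one
quadratic constraint, without the S-lemma.
\end{abstract}

\bigskip
\noindent{\bf Keywords:} truncated moment sequence, Riesz functional,
strict positivity, moment matrix, atomic measure

\bigskip
\noindent{\bf AMS subject classifications:} 44A60, 47A57

\section{Introduction}

Let $\mc{P}_k$ be the space of real polynomials of degree at most $k$ in
$x=(x_1,\ldots,x_n)$. A {\it truncated moment sequence} of degree $k$ is a
family of real numbers $y=(y_\alpha)_{\alpha\in\Z_+^n,\,|\alpha|\le k}$. Its
{\it Riesz functional} is the linear map $L_y:\mc{P}_k\to\re$ with
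$L_y(x^\alpha)=y_\alpha$. Given a closed set $K\subseteq\re^n$, a
{\it $K$-representing measure} for $y$ is a positive Borel measure $\mu$ with
support in $K$ such that
\[
L_y(p)=\int p\,d\mu \qquad (p\in\mc{P}_k).
\]
If such a measure exists, then $L_y$ is {\it $K$-positive}, meaning that
$L_y(p)\ge0$ whenever $p|_K\ge0$. A $K$-positive functional is
{\it strictly $K$-positive} if $L_y(p)>0$ whenever $p|_K\ge 0$ and
$p|_K\not\equiv0$. We drop the prefix when $K=\re^n$. The set $K$ is
{\it determining of degree $k$} if no nonzero element of $\mc{P}_k$ vanishes
on it.

For noncompact $K$, a $K$-positive functional may fail to come from a measure.
The main theorem of Fialkow and Nie shows that strict positivity is enough.

\begin{theorem}[Theorem 1.3, \cite{FN}]\label{thm:FN}
Let $y$ have degree $k$ and let $K$ be determining of degree $k$. Strict
$K$-positivity of $L_y$ implies that $y$ has a $K$-representing measure.
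\end{theorem}

The proof in \cite{FN} has three steps. The separation theorem identifies the
$K$-positive functionals with the closure of the moment cone. A compactness
argument places $L_y$ in the interior of that closure. Finally, a convex set
and its closure have the same interior. Di Dio and Schm\"udgen \cite{DS} and
Blekherman and Fialkow \cite{BF} extended the result to finite dimensional
function spaces, which removes the hypothesis that $K$ be determining. Their
proofs follow the same three steps. One can shorten the argument by quoting
the separation theorem for convex cones that need not be closed, but this only
relocates the work: that theorem is the function space statement in geometric
language.

We shall instead construct the measure directly. Write $t_+=\max(t,0)$.

\begin{theorem}\label{thm:main}
Let $K\subseteq\re^n$ be any closed set and let $y$ have degree $k$. If $L_y$
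is strictly $K$-positive, then there are a finite set $X\subseteq K$ and a
polynomial $g\in\mc{P}_k$ such that
\begin{equation}\label{eq:main}
L_y(p)=\sum_{x\in X} g(x)_+\,p(x)\qquad(p\in\mc{P}_k).
\end{equation}
Thus $\sum_{x\in X}g(x)_+\,\delta_x$ is a $K$-representing measure for $y$.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:FN}. Its proof chooses $X$ by
compactness, maximizes the quotient $L_y(p)^2/\sum_{x\in X}p(x)_+^2$, and
observes that \eqref{eq:main} is the equation for a critical point. The moment
cone, its closure and its interior never appear, and no theorem about convex
sets or measures is used.

Obtaining nonnegative weights from an extremum is an old idea. For finite
systems it underlies the proof of Gordan's theorem in \cite[Section 2.2]{BL}
and Dax's least squares proof of Farkas' lemma \cite{Dax}. In moment problems
it appears in entropy methods \cite{BL91,ByL,BlL}, and densities of the form
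$g_+$ are familiar there as solutions of least $L^2$ norm (cf. \cite{BL91}).
What is added here is the observation that, after one compactness argument,
such an extremum proves Theorem~\ref{thm:FN} outright.

The applications in \cite{FN} are stated in terms of the {\it moment matrix}
$M_d(y)=(y_{\alpha+\beta})_{|\alpha|,|\beta|\le d}$, which is the matrix of the
bilinear form $L_y(fh)$ on $\mc{P}_d$. The first concerns $n=2$, $k=4$: if
$M_2(y)\succ0$, then $y$ has a representing measure. In \cite{FN} the required
strict positivity comes from Hilbert's theorem on ternary quartics, for which
elementary proofs can be found in \cite{CL,GW}. Curto and Yoo \cite{CY} later
showed that six atoms suffice. They subtract a point mass so that the moment
matrix acquires a conic in its kernel, and then invoke the solution of the
moment problem on conics. When the conic is a pair of lines, they need a long
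computer-assisted calculation. We borrow their subtraction and show that the
pair of lines can always be avoided. For existence, it is enough to perturb
$y$. For six atoms, we move the point mass and use the fixed point property of
the real projective plane.

The second application concerns $k=2$ and sets defined by one quadratic
equation or inequality. It is treated in \cite{FN} with the Sturm--Zhang
decomposition \cite{SZ} and several versions of the S-lemma. We replace these
by an average over signs, a device used by Ben-Tal and Nemirovski \cite{BN} in
proving the S-lemma. The existence statements in both applications are known;
our contribution lies in the proofs.

\bigskip
Section~2 proves Theorem~\ref{thm:main} and is independent of the rest of the
paper. Section~3 treats the quartic problem, and Section~4 the quadratic
problem. Throughout, $[x]_k=(x^\alpha)_{|\alpha|\le k}$ denotes the moment
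sequence of the point mass $\delta_x$.

\section{Positivity, maximization, and representing measures}

Let $V$ be the space of restrictions to $K$ of the elements of $\mc{P}_k$. If
$K$ is determining, then $V$ is just $\mc{P}_k$. In general, a $K$-positive
functional annihilates every $p$ that vanishes on $K$, since both $p$ and $-p$
are nonnegative there, and so it is a functional on $V$. Hence
Theorem~\ref{thm:main} is a case of the following statement.

\begin{theorem}\label{thm:V}
Let $V$ be a finite dimensional space of real functions on a set $K$. Let
$L:V\to\re$ be linear, with $L(p)>0$ for every nonzero $p\ge0$ in $V$. Then
there are a finite set $X\subseteq K$ and $g\in V$ such that
$L(p)=\sum_{x\in X}g(x)_+\,p(x)$ for all $p\in V$.
\end{theorem}

\begin{proof}
We may assume $L\ne0$. Fix a norm on $V$ and consider the compact hemisphere
\[
H=\{p\in V:\ \|p\|=1,\ L(p)\ge0\}.
\]
Each $p\in H$ is positive somewhere on $K$, since otherwise $-p\ge0$ and
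$L(p)<0$. So the open sets $\{p:p(x)>0\}$, $x\in K$, cover $H$. Let
$X\subseteq K$ index a finite subcover. Then
\[
F(p)=\sum_{x\in X}p(x)_+^2
\]
is positive on $H$, and $L^2/F$ attains its maximum over $H$ at some $h$,
necessarily with $L(h)>0$. The quotient is unchanged by positive scaling, so
$h$ maximizes it over the open half-space $\{L>0\}$. The function $t_+^2$ has
derivative $2t_+$. Setting the derivative of $\log(L^2/F)$ at $h$ in any
direction $p\in V$ equal to zero therefore gives
\[
\frac{L(p)}{L(h)}=\frac{1}{F(h)}\sum_{x\in X}h(x)_+\,p(x).
\]
Take $g=\dfrac{L(h)}{F(h)}\,h$.
\end{proof}

The approximation theorem \cite[Theorem 2.2]{FN}, which was the first step of
the original proof, now follows as a consequence.

\begin{corollary}\label{cor:closure}
$L_y$ is $K$-positive if and only if $y$ is a limit of sequences having
finitely atomic $K$-representing measures.
\end{corollary}

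\begin{proof}
$K$-positivity clearly passes to limits. Conversely, since $\mc{P}_k$ is
finite dimensional, there is a finite set $Y\subseteq K$ such that each
$p\in\mc{P}_k$ vanishing on $Y$ vanishes on $K$. If $L_y$ is $K$-positive,
then Theorem~\ref{thm:main} applies to $y+\eps\sum_{x\in Y}[x]_k$ for every
$\eps>0$.
\end{proof}

\begin{remark}
In the setting of Theorem~\ref{thm:main}, let $\nu$ be any positive measure
with support exactly $K$ and finite moments up to degree $2k$. Then
$F(p)=\int p_+^2\,d\nu$ is positive on $H$. It may be differentiated under the
integral sign, because $|(s+t)_+^2-s_+^2-2s_+t|\le t^2$. The same proof thus
yields a representing measure $g_+\,d\nu$ with $g\in\mc{P}_k$. In particular,
a strictly positive functional on $\re^n$ is represented by a Gaussian density
times the positive part of a polynomial. The existence of representing
densities under strict positivity was proved by Ambrozie \cite{Amb}, using the
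Riesz--Haviland theorem.
\end{remark}

\section{The bivariate quartic moment problem}

In this section $n=2$ and $k=4$. By homogenizing, we identify $\mc{P}_d$ with
the space $\mc{H}_d$ of forms of degree $d$ in $(x_0,x_1,x_2)$. An element of
$\mc{P}_4$ is nonnegative on $\re^2$ exactly when the corresponding form is
nonnegative on $\re^3$. We write $\re[t]_d$ for the univariate polynomials of
degree at most $d$.

When $M_2(y)\succ0$, the form $L_y(fh)$ is an inner product on $\mc{H}_2$.
For each nonzero $a\in\re^3$ there is then a unique $q_a\in\mc{H}_2$ with
\begin{equation}\label{eq:kernel}
L_y(q_af)=f(a)\qquad(f\in\mc{H}_2).
\end{equation}
The next lemma combines the rank reduction of \cite{CY} with the usual
parametrization of a conic.

\begin{lemma}\label{lem:conic}
Suppose $M_2(y)\succ0$, and let $a\in\re^3$ be nonzero.

\noindent (i) $q_a(a)>0$, and the quadratic form $q_a$ is indefinite.

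\noindent (ii) If $q_a$ is nonsingular, then there are a basis
$\gamma=(\gamma_0,\gamma_1,\gamma_2)$ of $\re[t]_2$ and a linear functional
$\lambda$ on $\re[t]_8$ such that $\lambda(s^2)>0$ for all nonzero
$s\in\re[t]_4$ and
\begin{equation}\label{eq:split}
L_y(p)=\frac{p(a)}{q_a(a)}+\lambda(p\circ\gamma)\qquad(p\in\mc{H}_4).
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:kernel}, $q_a\ne0$ and $q_a(a)=L_y(q_a^2)>0$. If $q_a$ were
semidefinite, it would thus be a sum $\sum m_i^2$ of squares of nonzero linear
forms. For a nonzero linear form $\ell$ vanishing at $a$, we would get
$0=L_y(q_a\ell^2)=\sum L_y((m_i\ell)^2)>0$.

(ii) Put $\Lambda(p)=L_y(p)-p(a)/q_a(a)$. By \eqref{eq:kernel}, $\Lambda$
vanishes on $q_a\mc{H}_2$. By the Cauchy--Schwarz inequality,
\[
\Lambda(f^2)=L_y(f^2)-\frac{L_y(q_af)^2}{L_y(q_a^2)}>0
\qquad(f\in\mc{H}_2\setminus\re q_a).
\]
Being nonsingular and indefinite, $q_a$ equals $\pm(uw-v^2)$ in suitable
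linear coordinates $(u,v,w)$. Let $\gamma(t)\in\re^3$ be the point with
$(u,v,w)=(1,t,t^2)$. The substitution $p\mapsto p\circ\gamma$ maps $\mc{H}_d$
onto $\re[t]_{2d}$. For $d=4$ its kernel has dimension $15-9=6$ and contains
$q_a\mc{H}_2$, so it equals $q_a\mc{H}_2$. Hence
$\lambda(p\circ\gamma)=\Lambda(p)$ defines a functional on $\re[t]_8$. A
nonzero $s\in\re[t]_4$ is $f\circ\gamma$ for some
$f\in\mc{H}_2\setminus\re q_a$, and $\lambda(s^2)=\Lambda(f^2)>0$.
\end{proof}

\begin{theorem}[Theorems 3.2 and 3.3, \cite{FN}]\label{thm:quartic}
If $M_2(y)\succeq0$, then $L_y$ is positive, so $y$ is a limit of sequences
having representing measures. If $M_2(y)\succ0$, then $y$ has a representing
measure.
\end{theorem}

\begin{proof}
Fix $a=(1,0,0)$. Suppose first that $M_2(y)\succ0$ and that $q_a$ is
nonsingular. If $p\ge0$, then $p\circ\gamma$ is a nonnegative univariate
polynomial, hence a sum of squares of elements of $\re[t]_4$. So
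\eqref{eq:split} gives $L_y(p)\ge0$.

Now assume only $M_2(y)\succeq0$. Let $z$ be the moment sequence of the
standard Gaussian measure on $\re^2$. The sequence $(1-\eps)y+\eps z$ has a
positive definite moment matrix for $0<\eps\le1$. By Cramer's rule, the
determinant of its form $q_a$ is a rational function of $\eps$. This function
is nonzero at $\eps=1$, where $q_a=2x_0^2-\frac12(x_1^2+x_2^2)$, and so it has
only finitely many zeros. The first case therefore applies for all small
$\eps>0$, and letting $\eps\to0$ shows that $L_y$ is positive.
Corollary~\ref{cor:closure} gives the approximation.

Finally, let $M_2(y)\succ0$, and let $p\ge0$ with $p(x)>0$ for some
$x\in\re^2$. For small $\eps>0$ we have $M_2(y-\eps[x]_4)\succeq0$, so
$L_y(p)\ge\eps p(x)>0$ by what has just been proved. Thus $L_y$ is strictly
positive, and Theorem~\ref{thm:main} applies.
\end{proof}

Lemma~\ref{lem:conic} also gives a short proof of the sharper theorem of Curto
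and Yoo, which answers \cite[Question 3.5]{FN}. For this result only, we quote
a classical fact: {\it every continuous map of the real projective plane to
itself has a fixed point} \cite[Section 2.C]{Hat}.

\begin{theorem}[Theorem 2.1, \cite{CY}]\label{thm:six}
If $M_2(y)\succ0$, then $y$ has a $6$-atomic representing measure.
\end{theorem}

\begin{proof}
{\bf Step 1}\quad We choose $a$. Suppose that every $q_a$ is singular. Being
indefinite, each has rank exactly $2$, so its kernel is a line. This line
depends continuously on the line $\re a$, and it differs from $\re a$ because
$q_a(a)>0$. That contradicts the fixed point property. Hence $\det q_a$ is a
nonzero homogeneous polynomial in $a$, and we may fix $a=(1,a_1,a_2)$ with
$q_a$ nonsingular. Let $\gamma$ and $\lambda$ be as in Lemma~\ref{lem:conic}.

\medskip
\noindent{\bf Step 2}\quad We apply Gaussian quadrature to $\lambda$. For
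$c\in\re$, extend $\lambda$ to a functional $\lambda_c$ on $\re[t]_9$ by
$\lambda_c(t^9)=c$. Give $\re[t]_4$ the inner product
$\langle r,s\rangle=\lambda(rs)$, and define a symmetric operator $A_c$ by
$\langle A_cr,s\rangle=\lambda_c(trs)$. Then $A_cr=tr$ when $\deg r\le3$, so
$\lambda(t^j)=\langle A_c^j1,1\rangle$ for $j\le8$. By the spectral theorem,
\begin{equation}\label{eq:gauss}
\lambda(s)=\sum_{i=1}^5 w_i\,s(t_i)\qquad(s\in\re[t]_8),
\end{equation}
where $w_i\ge0$ and the $t_i$ are the eigenvalues of $A_c$.

A given number $\tau$ is an eigenvalue of $A_c$ for at most one $c$. Indeed,
every eigenvector has degree $4$, since $A_c$ raises lower degrees. If $r$ and
$r'$ are monic eigenvectors of $A_c$ and $A_{c'}$ for $\tau$, then $\lambda_c$
and $\lambda_{c'}$ both annihilate the monic polynomial $(t-\tau)rr'$ of
degree $9$, whence $c=c'$. Since $\gamma_0$ has at most two zeros, we can
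choose $c$ with $\gamma_0(t_i)\ne0$ for all $i$.

Now \eqref{eq:split} and \eqref{eq:gauss} show that
\[
\frac{1}{q_a(a)}\,\delta_{(a_1,a_2)}
+\sum_{i=1}^5 w_i\,\gamma_0(t_i)^4\,\delta_{b_i},
\qquad b_i=\frac{(\gamma_1(t_i),\gamma_2(t_i))}{\gamma_0(t_i)},
\]
represents $y$. It cannot have fewer than $\rank M_2(y)=6$ atoms.
\end{proof}

\section{Quadratic moment problems}

Let $k=2$, and let $q$ be a polynomial of degree exactly $2$ on $\re^n$. We
take $K$ to be either $E(q)=\{q=0\}$ or $S(q)=\{q\ge0\}$. Testing a
$K$-positive functional $L_y$ on squares and on $q$ (and $-q$ in the first
case) gives the necessary conditions
\begin{equation}\label{eq:nec}
M_1(y)\succeq0,\qquad L_y(q)=0\quad(\text{resp., } L_y(q)\ge0).
\end{equation}
For $p\in\mc{P}_2$, let $\tilde p(u)=u^TPu$ be its homogenization, where $P$
is symmetric and $u=(u_0,\ldots,u_n)$. Then $L_y(p)=\tr(PM_1(y))$. Write $Q$
for the matrix of $\tilde q$, and $\tilde K$ for the set $\{\tilde q=0\}$
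(resp., $\{\tilde q\ge0\}$) in $\re^{n+1}$.

\subsection{Two lemmas on quadratic forms}

The first lemma is the sign average mentioned in Section~1 (cf. \cite{BN}).

\begin{lemma}\label{lem:signs}
If $y$ satisfies \eqref{eq:nec}, then there are vectors
$u_\sigma\in\tilde K$, indexed by $\sigma\in\{\pm1\}^{n+1}$, such that
$L_y(p)=2^{-n-1}\sum_\sigma\tilde p(u_\sigma)$ for all $p\in\mc{P}_2$.
\end{lemma}

\begin{proof}
Write $M_1(y)=AA^T$ with $A$ square. After multiplying $A$ on the right by an
orthogonal matrix, we may assume that $A^TQA$ is diagonal. Put
$u_\sigma=A\sigma$. Then $\tilde q(u_\sigma)=\tr(A^TQA)=L_y(q)$, and the
average of the matrices $u_\sigma u_\sigma^T$ is $AA^T$.
\end{proof}

\begin{lemma}\label{lem:infinity}
If $K\ne\emptyset$ and $p\in\mc{P}_2$ is nonnegative on $K$, then $\tilde p$
is nonnegative on $\tilde K$.
\end{lemma}

\begin{proof}
By homogeneity, $\tilde p(w)\ge0$ for $w\in\tilde K$ with $w_0\ne0$. It is
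enough to show that each $u\in\tilde K$ with $u_0=0$ is a limit of such
points. This is clear if $\tilde q(u)>0$ or $K=\re^n$. In the remaining cases
$\tilde q(u)=0$ and $q$ has a zero $\xi\in\re^n$. If $Qu=0$, take
$w=u+t(1,\xi)$ with $t\to0$. If $Qu\ne0$, then $\{\tilde q=0\}$ is a smooth
hypersurface near $u$. Were it contained near $u$ in the hyperplane $w_0=0$,
it would fill an open subset of that hyperplane. The quadratic part of $q$
would then vanish identically, contrary to $\deg q=2$.
\end{proof}

\subsection{Representing measures}

\begin{theorem}[Theorems 4.7, 4.8 and 4.10, \cite{FN}]\label{thm:quadratic}
Suppose that $K\ne\emptyset$ and that $y$ satisfies \eqref{eq:nec}.

\noindent (i) $L_y$ is $K$-positive, so $y$ is a limit of sequences having
$K$-representing measures.

\noindent (ii) If $M_1(y)\succ0$, then $y$ has a $K$-representing measure.

\noindent (iii) If $S(q)$ is compact, then $y$ has a $K$-representing measure.
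\end{theorem}

\begin{proof}
(i) Combine Lemmas~\ref{lem:signs} and \ref{lem:infinity} with
Corollary~\ref{cor:closure}.

(ii) If $L_y(q)=\tr(QM_1(y))=0$, then $Q$ is indefinite, so $q$ changes sign
and $E(q)\ne\emptyset$. We may therefore assume that either $K=E(q)$, or
$K=S(q)$ and $L_y(q)>0$. In both cases, for each $x\in K$, the sequence
$y-\eps[x]_2$ still satisfies \eqref{eq:nec} when $\eps>0$ is small. By (i),
$L_y(p)\ge\eps p(x)$ whenever $p|_K\ge0$. Thus $L_y$ is strictly $K$-positive,
and Theorem~\ref{thm:main} applies, whether or not $K$ is determining.

(iii) The quadratic part $q_2$ of $q$ is negative definite. Indeed, if
$v\ne0$, $q_2(v)\ge0$ and $\xi\in S(q)$, then $S(q)$ would contain one of the
two rays $\{\xi\pm tv:t\ge0\}$. So every nonzero vector in $\tilde K$ has the
form $\tau(1,x)$ with $x\in K$, and Lemma~\ref{lem:signs} exhibits a
$K$-representing measure.
\end{proof}

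The assumption $\deg q=2$ is needed: for $q=x_1$, the Gaussian moments satisfy
the hypotheses of (ii) but have no $E(q)$-representing measure.

\begin{remark}
The unconstrained result \cite[Theorem 4.5]{FN} follows by a similar rotation.
Suppose $y_0>0$ and $M_1(y)\succeq0$ has rank $r$. Write $M_1(y)=AA^T$, where
$A$ has $r$ columns. The first row of $A$ is nonzero, so after multiplying $A$
on the right by an orthogonal matrix, we may assume that this row has no zero
entry. The columns then have the form $\tau_i(1,v_i)$, and
$\sum_{i=1}^r\tau_i^2\delta_{v_i}$ is an $r$-atomic representing measure.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Amb} C.-G. Ambrozie, A Riesz--Haviland type result for truncated
moment problems with solutions in $L^1$, arXiv:1111.6555.

\bibitem{BN} A. Ben-Tal and A. Nemirovski, {\it Lectures on Modern Convex
Optimization}, SIAM, 2001.

\bibitem{BF} G. Blekherman and L. Fialkow, The core variety and representing
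measures in the truncated moment problem, arXiv:1804.04276.

\bibitem{BlL} G. Blekherman and J. B. Lasserre, The truncated $K$-moment
problem for closure of open sets, arXiv:1108.0627.

\bibitem{BL91} J. M. Borwein and A. S. Lewis, Duality relationships for
entropy-like minimization problems, {\it SIAM J. Control Optim.} 29 (1991),
325--338.

\bibitem{BL} J. M. Borwein and A. S. Lewis, {\it Convex Analysis and Nonlinear
Optimization}, Springer, 2000.

\bibitem{ByL} C. I. Byrnes and A. Lindquist, The generalized moment problem
with complexity constraint, {\it Integral Equations Operator Theory} 56
(2006), 163--180.

\bibitem{CL} M.-D. Choi and T.-Y. Lam, Extremal positive semidefinite forms,
{\it Math. Ann.} 231 (1977), 1--18.

\bibitem{CY} R. E. Curto and S. Yoo, Concrete solution to the nonsingular
quartic binary moment problem, {\it Proc. Amer. Math. Soc.} 144 (2016),
249--258; arXiv:1412.7882.

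\bibitem{Dax} A. Dax, An elementary proof of Farkas' lemma, {\it SIAM Rev.} 39
(1997), 503--507.

\bibitem{DS} P. J. di Dio and K. Schm\"udgen, The multidimensional truncated
moment problem: atoms, determinacy, and core variety, arXiv:1703.01497.

\bibitem{FN} L. Fialkow and J. Nie, Positivity of Riesz functionals and
solutions of quadratic and quartic moment problems, {\it J. Funct. Anal.} 258
(2010), 328--356; arXiv:0908.3230.

\bibitem{GW} A. Grinshpan and H. J. Woerdeman, A linear-algebraic proof of
Hilbert's ternary quartic theorem, arXiv:1905.04751.

\bibitem{Hat} A. Hatcher, {\it Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{SZ} J. F. Sturm and S. Zhang, On cones of nonnegative quadratic
functions, {\it Math. Oper. Res.} 28 (2003), 246--267.

\end{thebibliography}

\end{document}
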